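\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{xspace}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FAST}{\textsc{$k$-FAST}\xspace}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\fas}{fas}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\dist}{dist}
\def\etal{{\em et al.}}

\title{A Sublinear Vertex Kernel for\\ Feedback Arc Set in Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tournament is an orientation of a complete graph. In the {\sc $k$-Feedback Arc Set in
Tournaments} (\FAST) problem one has to decide whether a tournament can be made acyclic by
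deleting at most $k$ arcs. The smallest kernel known so far, due to Bessy \etal, has
$(2+\epsilon)k$ vertices. We show that a sublinear number of vertices is enough: a
deterministic polynomial time algorithm reduces every instance to an equivalent one on
$O\big(k(\log\log k/\log k)^{1/4}\big)$ vertices. We also prove lower bounds for kernels whose
optimal solutions can be translated back to the input, as is the case for ours. Such a kernel
cannot have $O(k^{1-\epsilon})$ vertices unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, and
under a quantitative form of this hypothesis it cannot save more than a polylogarithmic
factor. As a by-product we obtain a reduction from {\sc 3-Sat} to \FAST with a linear number
of vertices.
\end{abstract}

\section{Introduction}

A \emph{feedback arc set} of a directed graph is a set of arcs that meets every directed
cycle. We are interested in small feedback arc sets of \emph{tournaments}, the directed graphs
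obtained by orienting the edges of a complete graph. The corresponding decision problem is the
following.

\begin{quote}
\textsc{$k$-Feedback Arc Set in Tournaments} (\FAST): The input is a tournament $T=(V,A)$
and an integer $k\ge 0$. Decide whether $T$ has a feedback arc set with at most $k$ arcs.
\end{quote}

Equivalently, one looks for a ranking of the vertices that disagrees with at most $k$ arcs. In
this form the problem appears in the statistics of paired comparisons~\cite{Slater} and in
rank aggregation~\cite{ACN}.

Alon~\cite{Alon}, Charbit \etal~\cite{CTY} and Conitzer~\cite{Conitzer} proved that \FAST is
NP-complete. Sorting the vertices by in-degree gives a $5$-approximation~\cite{CFR}, and
Kenyon-Mathieu and Schudy~\cite{KMS} found a polynomial time approximation scheme. The first
subexponential parameterized algorithm is due to Alon \etal~\cite{ALS}. Its running time was
lowered to $2^{O(\sqrt k)}+n^{O(1)}$ by Feige~\cite{Feige} and by Karpinski and
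Schudy~\cite{KS}.

A \emph{kernel with $h(k)$ vertices} for \FAST is a polynomial time algorithm that maps every
instance $(T,k)$ to an equivalent instance $(T',k')$ in which $T'$ has at most $h(k)$
vertices. Kernels with $O(k^2)$ vertices were given in~\cite{ALS,Dom}. Bessy, Fomin, Gaspers,
Paul, Perez, Saurabh and Thomass\'e~\cite{Bessy} obtained $(2+\epsilon)k$ vertices for every
fixed $\epsilon>0$. Paul \etal~\cite{PPT} later found a linear kernel that avoids the
approximation scheme, but to our knowledge the bound of~\cite{Bessy} has not been improved.
Sublinear kernels are rare for edge modification problems. Bathie \etal~\cite{BBP} gave one
with $O(k/\log k)$ vertices for {\sc Clique + Independent Set Deletion}.

Our main result is a kernel for \FAST with
\[
O\left(k\cdot\Big(\frac{\log\log k}{\log k}\Big)^{1/4}\right)=o(k)
\]
vertices (Theorem~\ref{thm:kernel}). Its output is an ordinary unweighted tournament. In
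contrast with~\cite{Bessy}, the new parameter $k'$ may be larger than $k$; it is bounded by
the number of arcs of $T'$.

It is then natural to ask for $O(k^{1-\epsilon})$ vertices. We answer this in the negative
for kernels that \emph{lift solutions} (Definition~\ref{def:lift}), a property of both the
kernel of~\cite{Bessy} and ours. Such a kernel with $O(k^{1-\epsilon})$ vertices implies
$\mathrm{coNP}\subseteq\mathrm{NP/poly}$. Moreover, if for some $\delta>0$ the
unsatisfiability of 3-CNF formulas with $s$ clauses has no nondeterministic circuits of size
$2^{O(s^\delta)}$, then the best bound for these kernels is $k/(\log k)^{\Theta(1)}$
(Theorem~\ref{thm:lower}). The proof rests on a direct product theorem of
Drucker~\cite{Drucker}. On the way we reduce formulas with $s$ clauses to tournaments with
$O(s)$ vertices (Theorem~\ref{thm:sat}). The best earlier reduction that we know of, by
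Bliznets \etal~\cite{Bliznets}, is randomized and roughly quadratic.

Our kernel starts from the one of~\cite{Bessy} and cuts a good ordering of it into pieces
that interact through few vertices. Most vertices lie in pieces that are small enough to be
solved exactly. In the spirit of protrusion replacement~\cite{Meta}, we delete these pieces and
remember a table of optimal values for each. A table can be much larger than its piece, so we
cannot afford a separate gadget for each of them. However, as in the Four Russians
method~\cite{ADKF}, only few different tables occur, and pieces with the same table can share
it. That many evaluations of one function can be cheap on average goes back to
Uhlig~\cite{Uhlig}, and checking consistency with a routing network is familiar from
probabilistically checkable proofs~\cite{PS}. The main work is to carry this out inside a
tournament, where every two vertices interact, while losing only a constant factor.

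Section~\ref{sec:prelim} fixes the notation and locates the vertices of an optimal ordering.
The kernel is built in Section~\ref{sec:kernel}, and the lower bounds are proved in
Section~\ref{sec:lower}. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, $\one[\cdot]$ for an indicator, and $\dist$ for the Hamming
distance. Logarithms are in base $2$. An \emph{ordering} of an $n$-vertex tournament $T=(V,A)$
is a bijection $\pi:V\to[n]$. An arc $uv$ is \emph{backward} if $\pi(u)>\pi(v)$, and
$\cost(\pi)$ is the number of backward arcs. The minimum size $\fas(T)$ of a feedback arc set
equals the minimum cost of an ordering, and orderings of this cost are \emph{optimal}. An
optimal ordering can be found in time $2^nn^{O(1)}$ by dynamic programming over subsets. Its
restriction to a set of consecutive vertices is again optimal.

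Let $\sigma$ and $\pi$ be two orderings of $T$, and let $\inv(\sigma,\pi)$ be the number of
\emph{inversions}, that is, of pairs that they order differently. A \emph{cut} is an integer
$p\in\{0,\dots,n\}$. A vertex $v$ \emph{crosses} $p$ if exactly one of $\sigma(v),\pi(v)$ is at
most $p$. In this case both of them are within $|\pi(v)-\sigma(v)|$ of $p$. The same number
$d(p)$ of vertices cross $p$ in each direction. We have
\begin{equation}\label{eq:basic}
d(p)^2\le\inv(\sigma,\pi)\le\cost(\sigma)+\cost(\pi)
\quad\text{and}\quad
\sum_v|\pi(v)-\sigma(v)|\le 2\inv(\sigma,\pi).
\end{equation}
Indeed, two vertices that cross $p$ in opposite directions form an inversion, the arc of an
inversion is backward in one of the two orderings, and $v$ lies in at least
$|\pi(v)-\sigma(v)|$ inversions.

The next notion is a weak form of the solution lifting used for approximate
kernels~\cite{Lossy}.

\begin{definition}\label{def:lift}
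A kernel \emph{lifts solutions} if there is a polynomial time algorithm that, given a
\textsc{Yes}-instance $(T,k)$ and an optimal ordering of the tournament output by the kernel,
finds an ordering of $T$ of cost at most $k$.
\end{definition}

\begin{lemma}[\cite{Bessy}, with $\epsilon=1$]\label{lem:bessy}
\FAST has a kernel with $3k$ vertices that does not increase the parameter.
\end{lemma}

This kernel applies two rules. One deletes a vertex $v$ that lies in no directed triangle. To
undo it, list the in-neighbors of $v$, then $v$, then its out-neighbors. The other reverses
the backward arcs between the intervals of a safe partition. To undo it, list these intervals
one after the other. In both cases, ordering each part as in an optimal ordering of the
reduced tournament gives an optimal ordering of the original one. So this kernel lifts
solutions.

Karpinski and Schudy~\cite{KS} showed that at every cut there are $O(\sqrt{\cost(\sigma)})$
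candidates for crossing between $\sigma$ and an optimal ordering. We need a local version,
which gives only a constant number of candidates on average when $\cost(\sigma)=O(n)$. Its
first step is their exchange argument.

\begin{lemma}\label{lem:local}
Given a tournament $T$ with an ordering $\sigma$, one can compute in polynomial time vertex
sets $Z_0,\dots,Z_n$, with $Z_0=Z_n=\emptyset$ and $\sum_p|Z_p|=O(n+\cost(\sigma))$, such that
for every optimal ordering $\pi$ all vertices that cross $p$ belong to $Z_p$.
\end{lemma}

\begin{proof}
Identify each vertex $v$ with $\sigma(v)$, and let $b(v)$ be the number of backward arcs of
$\sigma$ incident with $v$. Put $C=30000$. For $0<p<n$ define
\[
Y_p=\{v:|v-p|\le Cb(v)\},\qquad Z_p=Y_p\cup\{v:|v-p|\le 48|Y_p|\}.
\]
A vertex $v$ lies in at most $2Cb(v)+1$ of the sets $Y_p$, and $|Z_p|\le 97|Y_p|+1$. This
gives the bound on $\sum_p|Z_p|$.

Let $\pi$ be optimal. Suppose that $\pi(v)>v$, and consider the vertices in positions
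$v,\dots,\pi(v)-1$ of $\pi$. At least half of them are in-neighbors of $v$, since otherwise
moving $v$ in front of them would improve $\pi$. At most $d(v-1)$ of these in-neighbors are
smaller than $v$, and at most $b(v)$ are larger. The case $\pi(v)<v$ is symmetric, so
\[
|\pi(v)-v|\le 2b(v)+2\max\{d(v-1),d(v)\}.
\]

Fix a cut $p$ with $d(p)\ge1$, and write $Y=Y_p$ and $z=|Y|$. Choose a cut $q$ that maximizes
$d(q)-|q-p|/4$, and let $D=d(q)$. Then $D\ge1$, $|q-p|\le 4D$, and $d(x)\le D+|x-p|/4$ for
every cut $x$. As $2b(v)\le|v-p|/4$ for $v\notin Y$, we obtain
\begin{equation}\label{eq:move}
|\pi(v)-v|\le 3D+\tfrac34|v-p|\qquad\text{for all }v\notin Y.
\end{equation}
If $v\notin Y$ crosses $p$, then \eqref{eq:move} gives $|v-p|\le 12D$. It therefore suffices
to prove that $D\le 4z$, and we may assume that $D>z$.

Let $U=\{v:|\pi(v)-p|\le 28D\}$, so that $|U|\le 57D$. If $v\notin Y$ crosses $q$, then
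$|v-p|\le 4D+|\pi(v)-v|$. By \eqref{eq:move} this implies $|v-p|\le 28D$ and
$|\pi(v)-v|\le 24D$, and hence $v\in U$. Thus $U$ contains at least $(D-z)^2$ inversions.

On the other hand, \eqref{eq:move} shows that every $v\in U\setminus Y$ has $|v-p|\le 124D$,
and so $b(v)\le 124D/C$. The number of backward arcs of $\sigma$ inside $U$ is therefore at
most $57\cdot124D^2/C+z^2/2\le D^2/4+z^2/2$. The same bound holds for $\pi$, which is optimal
on $U$. Applying \eqref{eq:basic} to $T[U]$ we get $(D-z)^2\le D^2/2+z^2$, that is, $D\le4z$.
\end{proof}

\section{A sublinear kernel for \FAST}
\label{sec:kernel}

We first introduce a more flexible ordering problem, and show that it reduces to \FAST with a
constant factor loss. We then add Boolean constraints to it, and use them to consult many
copies of a table at a low price. The kernel is assembled in the last subsection.

\subsection{Slotted tournaments}

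\begin{definition}
A \emph{slotted tournament} $\cI$ consists of a tournament $H$, a linearly ordered set of
\emph{slots} and, for every vertex $v$, a positive integer \emph{weight} $\omega(v)$, a
nonempty \emph{list} $L(v)$ of slots, and \emph{prices} $\varphi_v(i)$, $i\in L(v)$. The prices
of $v$ are integer multiples of $\omega(v)/2$ and may be negative. The \emph{size} of $\cI$ is
$|\cI|=\sum_v\omega(v)|L(v)|$.

A \emph{placement} is a choice of a slot $a(v)\in L(v)$ for every $v$, together with an
ordering of $H$ along which $a$ is non-decreasing. Its \emph{cost} is
\[
\sum_{uv\text{ backward}}\omega(u)\omega(v)+\sum_v\varphi_v(a(v)),
\]
and $\opt(\cI)$ is the minimum cost of a placement.
\end{definition}

\begin{lemma}\label{lem:slots}
Given a slotted tournament $\cI$, one can compute a tournament $T'$ with $O(|\cI|)$ vertices
and an integer $K$ such that $\fas(T')=16\opt(\cI)+K$. An optimal ordering of $T'$ yields an
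optimal placement of $\cI$. Both computations take time polynomial in $|\cI|$ and in the
length of the input.
\end{lemma}

\begin{proof}
\emph{Removing the weights.} Replace every vertex $v$ by a transitive tournament on
$4\omega(v)$ clones. The clones inherit the arcs and the list of $v$, and have prices
$4\varphi_v(i)/\omega(v)$, which are even integers. In any placement we may move all clones of
$v$, in their transitive order, next to the clone whose price and backward arcs to the other
vertices cost least. This standard step does not increase the cost and does not separate
clones gathered earlier. Hence the optimum is multiplied by $16$, and optimal placements can
be translated back. From now on $H$ has unit weights and even prices.

\emph{Pruning the lists.} Let $c_i$ be the number of lists that contain slot $i$, and discard
the slots with $c_i=0$. Then $\sum_ic_i=4|\cI|$. For $i\ne j$ let $c(i,j)$ be the sum of $c_t$
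over the slots $t$ between $i$ and $j$, both included. A vertex moved from slot $i$ to slot $j$
passes at most $c(i,j)$ vertices. So if $i,j\in L(v)$ and
$\varphi_v(i)>\varphi_v(j)+c(i,j)$, then no optimal placement puts $v$ in slot $i$, and we
delete $i$ from $L(v)$. We do not update the numbers $c_i$, which remain upper bounds. At the
end $|\varphi_v(i)-\varphi_v(j)|\le c(i,j)$ for all distinct $i,j\in L(v)$.

\emph{The backbone.} Let $B$ be a transitive tournament whose vertices are $1,2,\dots$ in
their natural order. It is made of consecutive segments $B_i$ of $800c_i$ vertices, one for
each slot, in the order of the slots. Let $x_i$ be the cut of $B$ in the middle of $B_i$. Then
$x_i$ is even and $|x_i-x_j|\ge400c(i,j)$. For a vertex $v$ of $H$ and a cut $x$ of $B$, put
\[
\psi_v(x)=\min_{i\in L(v)}\big(\varphi_v(i)+|x-x_i|\big).
\]
This function is $1$-Lipschitz and has the parity of $x$, so $\psi_v(u)-\psi_v(u-1)=\pm1$ for
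all $u\in B$. The tournament $T'$ consists of $H$, of $B$, and of the arc $vu$ when this
difference is $+1$ and the arc $uv$ when it is $-1$. If $B$ is in its natural order and $v$ is
inserted at the cut $x$, then exactly $\psi_v(x)+K_v$ arcs between $v$ and $B$ are backward,
where $K_v$ does not depend on $x$. Let $K=\sum_vK_v$.

The \emph{cell} of $(v,i)$ is the set of cuts $x$ at which $i$ attains the minimum in
$\psi_v(x)$. It contains every $x$ with $|x-x_i|\le100c_i$, because for any other $j\in L(v)$
\[
\varphi_v(j)+|x-x_j|\ge\varphi_v(i)+399c(i,j)-100c_i\ge\varphi_v(i)+|x-x_i|.
\]
Since $\psi_v$ is $1$-Lipschitz, the cell is an interval around $x_i$. In particular
$\psi_v(x_i)=\varphi_v(i)$. Given a placement, we can therefore insert the vertices of each
slot $i$ at the cut $x_i$, and obtain an ordering of $T'$ whose cost is larger by exactly $K$.

\emph{From orderings to placements.} Let $\pi$ be any ordering of $T'$. It remains to find a
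placement of cost at most $\cost(\pi)-K$. Let $\pi_B$ be the ordering induced on $B$, let $I$
be its cost, and let $\delta(u)=|\pi_B(u)-u|$. By \eqref{eq:basic},
$\sum_{u\in B}\delta(u)\le2I$.

Consider a vertex $v$ of $H$. Let $X$ be the set of vertices of $B$ that precede it, and let
$x=|X|$. Choose as $a(v)$ a slot $i\in L(v)$ such that the cell of $(v,i)$ contains $x$, and
put $\Delta(v)=|x-x_i|$. Call $u\in B$ \emph{regular} if $u-1$ and $u$ lie in this cell.
Changing the set of predecessors of $v$ from $[x_i]$ to $X$ affects exactly the arcs between
$v$ and $X\triangle[x_i]$. There are at least $\Delta(v)$ of these arcs, and those with a
regular end become backward. Hence at least
\[
\varphi_v(i)+K_v+\Delta(v)-2|E_v|
\]
arcs between $v$ and $B$ are backward in $\pi$, where $E_v$ is the set of vertices of
$X\triangle[x_i]$ that are not regular. All vertices of $[x]\triangle[x_i]$ are regular. So
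every $u\in E_v$ lies in $X\triangle[x]$, that is, $u$ crosses the cut $x$ of $B$, and
$|u-x|\le\delta(u)$.

Say that $u\in E_v$ \emph{disturbs} $v$ if $16\delta(u)>\max\{\Delta(v),100c_i\}$. We make two
observations.
\begin{enumerate}[(i)]
\item At most $\Delta(v)/4$ vertices of $E_v$ do not disturb $v$. If $\Delta(v)\le50c_i$, such
a vertex would be within $57c_i$ of $x_i$ and thus regular, so there is none. Otherwise such a
vertex has $\delta(u)\le\Delta(v)/8$, and at most $\Delta(v)/8$ vertices with this property
cross $x$ in each direction.
\item A vertex $u\in B$ disturbs at most $\delta(u)/4$ vertices. If it disturbs $v$ and
$i=a(v)$, then all of $B_i$ is within $\delta(u)+\Delta(v)+400c_i\le81\delta(u)$ of $u$. At
most $163\delta(u)$ vertices of $B$ are that close to $u$. Hence the sum of $c_i$ over the
slots concerned is at most $163\delta(u)/800$.
\end{enumerate}
It follows that $\sum_v2|E_v|\le I+\sum_v\Delta(v)/2$. With $\pi_H$ the ordering induced on
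$H$, we get
\[
\cost(\pi)\ge\cost(\pi_H)+\sum_v\varphi_v(a(v))+K+\tfrac12\sum_v\Delta(v).
\]

Finally, sort $\pi_H$ by $a$, keeping the order inside each slot. If this exchanges $v$ and
$v'$, then $0<|x_{a(v)}-x_{a(v')}|\le\Delta(v)+\Delta(v')$. Charge the pair to the vertex with
the larger value of $\Delta$. Since $|x_i-x_j|\ge400c(i,j)$, a vertex $v$ is charged at most
$2\Delta(v)/400$ times from each side. The last term of the displayed inequality pays for
these pairs, so the resulting placement costs at most $\cost(\pi)-K$.
\end{proof}

\subsection{Boolean constraints}

\begin{definition}
A \emph{constraint} $(\Gamma,\lambda)$ on an $r$-tuple of Boolean variables, $r\ge1$, consists
of a relation $\Gamma\subseteq\{0,1\}^r$ and a \emph{strength} $\lambda$, which is a positive
perfect square. Its \emph{size} is $|\Gamma|r\sqrt\lambda$. A \emph{system} is a collection of
constraints, and its size is the sum of their sizes. For an assignment $X$ of the variables,
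$\pen(X)$ is the total strength of the constraints whose tuple is not in their relation.
\end{definition}

A system will be attached to a slotted tournament at designated slots called \emph{ports}.
Each port $p$ must lie in exactly one list, and has its own variable $X_p$. In a placement we
put $o_p=1$ if $p$ is occupied and $o_p=0$ otherwise. A vertex \emph{spans} $p$ if its list
contains a slot $\le p$ and a slot $\ge p$.

\begin{lemma}\label{lem:bool}
Let $\cI$ be a slotted tournament with unit weights and $\ell$ ports, and let $\Lambda$ be a
positive integer such that at most $\Lambda$ vertices span each port. Given a system of size
$s$, one can compute a slotted tournament $\cI'$ of size $|\cI|+O(\Lambda\ell+s)$ and a number
$K$ such that
\begin{equation}\label{eq:objective}
\opt(\cI')=K+\min_{P,X}\Big(\cost(P)+\Lambda\sum_p\one[X_p\ne o_p]+\pen(X)\Big),
\end{equation}
where $P$ ranges over the placements of $\cI$ and $X$ over the assignments. An optimal
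placement of $\cI'$ yields a pair $(P,X)$ that attains the minimum. Both computations take
time polynomial in $|\cI'|$ and in the length of the input.
\end{lemma}

\begin{proof}
We add vertices called \emph{toggles}. The list of a toggle $u$ consists of two new slots
$u_0<u_1$ that belong to no other list. We write $\xi_u=0$ or $\xi_u=1$ according to whether
$u$ is placed in $u_0$ or in $u_1$. Another vertex $v$ precedes $u$ exactly when $a(v)<u_0$,
or when $\xi_u=1$ and $u_0<a(v)<u_1$. Terms of the cost that depend on $a(v)$ alone and are
multiples of $\omega(v)$ can be cancelled in the prices of $v$. So by orienting the arc between
$u$ and $v$ and adjusting prices, we can make this pair contribute exactly
\begin{equation}\label{eq:pair}
\pm\,\omega(u)\omega(v)\,\xi_u\,\one[u_0<a(v)<u_1],
\end{equation}
with the sign of our choice. Through the prices of $u$ we can also add $c\,\xi_u$ to the cost,
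for any multiple $c$ of $\omega(u)/2$.

Toggles are either \emph{long} or \emph{short}. We create the following ones.
\begin{itemize}
\item For each port $p$, two long toggles $e,e'$ of weight $2\Lambda$, called \emph{copies} of
$X_p$. The slot $e_0$ comes just before $p$ and the slot $e'_0$ just after $p$.
\item For each constraint $(\Gamma,\lambda)$ and each $\gamma\in\Gamma$, a \emph{group} made of
long toggles $e^1,\dots,e^r$, which are copies of the $r$ variables of the constraint, and of
a short toggle $y$. All have weight $\sqrt\lambda$. The slots $y_0,e^1_0,\dots,e^r_0,y_1$ are
appended in this order after all slots created so far.
\item For each variable that has a copy, a long toggle called its \emph{master}. Its weight is
the total weight of the copies. The master of a copy $e$ is denoted by $e^*$.
\item $N$ long toggles of weight $1$, called \emph{fillers}, where $N$ is the total weight of
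the copies and the masters.
\end{itemize}
The first slots of the masters and fillers come after those of the groups. At the very end we
put the second slots of all long toggles, in the same order as their first slots. The total
weight of the toggles is $O(\Lambda\ell+s)$.

We use \eqref{eq:pair} once for every pair that contains a toggle. The role of $u$ is played
by a short toggle if there is one, and, for two long toggles, by the one with the earlier
first slot. The indicator in \eqref{eq:pair} is identically zero except for three kinds of
pairs.

\begin{enumerate}[(i)]
\item \emph{Two long toggles $u,v$.} The indicator is $1-\xi_v$, so after adjusting the prices
of $u$ the pair contributes $\pm\omega(u)\omega(v)\xi_u\xi_v$. We take the minus sign for a
copy and its master, and the plus sign for all other pairs. Let $S=\sum_u\omega(u)\xi_u$, where
$u$ runs over the long toggles. We add $(\omega(u)^2/2-N\omega(u))\xi_u$ for every long toggle
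$u$, and $\omega(e)\omega(e^*)(\xi_e+\xi_{e^*})$ for every copy $e$. The total is then
\[
\tfrac12(S-N)^2-\tfrac12N^2+\sum_{\text{copies }e}\omega(e)\omega(e^*)\,\one[\xi_e\ne\xi_{e^*}].
\]

\item \emph{A short toggle $y$ and a copy $e^i$ of its group.} The pair contributes
$\pm\lambda\xi_y(1-\xi_{e^i})$. We take the plus sign if and only if $\gamma_i=1$. After adding
a multiple of $\lambda\xi_y$, the group contributes
\[
\lambda\,\xi_y\big(\dist((\xi_{e^1},\dots,\xi_{e^r}),\gamma)-1\big).
\]

\item \emph{One of the toggles $e,e'$ of a port $p$ and a vertex of $\cI$.} We take the minus
sign for $e$ and the plus sign for $e'$. For a vertex that does not span $p$ the indicator is
constant, and we cancel its term in the prices of the toggle. Let $n_p$ be the number of
vertices that span $p$ and are placed after $p$, so $n_p+o_p\le\Lambda$. We add
$\Lambda\xi_e$, and we raise the price of the slot $p$ by $\Lambda$. The port then contributes
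\[
-2\Lambda\xi_e(n_p+o_p)+2\Lambda\xi_{e'}n_p+\Lambda\xi_e+\Lambda o_p .
\]
If $\xi_e=\xi_{e'}$, this equals $\Lambda\one[\xi_e\ne o_p]$.
\end{enumerate}

A placement of $\cI'$ is a placement $P$ of $\cI$ together with arbitrary values $\xi_u$. Fix
$P$ and the values of the masters, which we read as an assignment $X$, and minimize over the
other toggles. Flipping a copy $e$ changes its term in (ii) or (iii) by at most
$\omega(e)^2\le\omega(e)\omega(e^*)$. So, apart from the term $\frac12(S-N)^2$, it is best to
give every copy the value of its master. That term can always be made zero by the fillers,
which occur nowhere else. With the best value of $\xi_y$, the group of $\gamma$ contributes
$-\lambda$ if the tuple of its constraint equals $\gamma$, and $0$ otherwise. Thus a constraint
contributes $-\lambda$ if it is satisfied and $0$ if it is not. This proves
\eqref{eq:objective}, with $-K$ equal to $N^2/2$ plus the sum of all strengths.
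\end{proof}

Testing one $r$-tuple against a relation with a single constraint may require a size
exponential in $r$. The next lemma tests many tuples against the same relation with size
$O(r^2\sqrt\lambda)$ per tuple. Since constraints can be violated at a finite price, the
penalty must also grow with the total error.

\begin{lemma}\label{lem:share}
Let $\Gamma\subseteq\{0,1\}^r$ be nonempty, let $\lambda$ be a positive perfect square, and let
$Y_1,\dots,Y_G$ be disjoint $r$-tuples of variables. There is a system of size
$O((G+8^r)r^2\sqrt\lambda)$ on these and further variables, computable in time polynomial in
this bound, such that
\begin{enumerate}[(i)]
\item every assignment has penalty at least $\lambda\sum_j\dist(Y_j,\Gamma)$;
\item every assignment of the tuples with all $Y_j\in\Gamma$ extends to one of penalty $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=2^r$. By splitting the tuples into batches, it is enough to treat $G\le q^3$ with size
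$O(q^3r^2\sqrt\lambda)$. Take a Bene\v{s} network~\cite{Benes} with $2q^3$ inputs and outputs.
It has $6r+1$ layers of $q^3$ switches. A switch connects its two incoming wires to its two
outgoing wires in one of the two possible ways, and every bijection from the inputs to the
outputs is realized by some setting of the switches.

Each switch gets a variable for its setting, and each wire carries an $r$-tuple of variables.
The first $G$ outputs carry $Y_1,\dots,Y_G$. The inputs carry $2q$ tuples called \emph{hubs},
each of which is shared by $q^2$ inputs. All other wires carry new variables. On each hub we
impose the constraint $(\Gamma,\lambda r^2q^2)$. For each wire leaving a switch and each of its
$r$ bits, a constraint of strength $\lambda$ on four variables requires that this bit equal the
corresponding bit of the incoming wire selected by the switch. The hub constraints have total
size at most $2q\cdot q\cdot r\cdot rq\sqrt\lambda$, and the wire constraints have total size
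$O(q^3r^2\sqrt\lambda)$.

Under any assignment, the switches define wire-disjoint paths from the inputs to the outputs.
The distance between $Y_j$ and the hub at the start of its path is at most the number of
violated constraints on the wires of this path. A hub outside $\Gamma$ is at distance at most
$r$ from $\Gamma$ and starts $q^2$ paths, while it pays $\lambda r^2q^2$. This proves~(i).

For (ii), suppose that $\gamma\in\Gamma$ is the value of $m_\gamma$ of the tuples $Y_j$. Give
this value to $\lceil m_\gamma/q^2\rceil$ hubs. This uses at most $G/q^2+q\le2q$ hubs, and the
others receive any value in $\Gamma$. Each $Y_j$ can now be matched to its own input with the
same value. Set the switches accordingly and propagate the values along the wires.
\end{proof}

\subsection{Light and heavy pieces}

Throughout this subsection $T$ is a tournament on $n\le3k$ vertices, and $\sigma$ is an
ordering of $T$ of cost at most $5k$. As in Lemma~\ref{lem:local}, we identify $v$ with
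$\sigma(v)$ and use the numbers $b(v)$ and the sets $Z_p$. We fix an integer $w\ge2$ with
$w^4\le k$, and put
\[
M=w^4,\qquad \Lambda=9w^2 .
\]

A cut $p$ is \emph{narrow} if $|Z_p|\le w$. The cuts $0$ and $n$ are narrow, and only $O(k/w)$
cuts are not. The \emph{load} of a set of vertices is the sum of $1+b(v)$ over its members, so
the total load is at most $13k$. We choose narrow cuts $0=p_0<p_1<\dots<p_m=n$ one by one, and
call $I_j=\{p_{j-1}+1,\dots,p_j\}$ the $j$-th \emph{piece}. If some narrow cut $p_j>p_{j-1}$
gives $I_j$ a load of at most $M$, we take the largest such cut and call the piece
\emph{light}. Otherwise we take the first narrow cut after $p_{j-1}$ and call the piece
\emph{heavy}. Two consecutive pieces have total load more than $M$, and no cut inside a heavy
piece is narrow. Consequently
\begin{equation}\label{eq:pieces}
m=O(k/w^4),\qquad \sum_{j\text{ heavy}}|I_j|=O(k/w).
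\end{equation}

For a vertex $v$, let $J(v)$ be the set of indices $j$ such that $v\in Z_{p_i}$ for every cut
$p_i$ that separates $I_j$ from the piece containing $v$. This is an interval, and it contains
the index of the piece of $v$. We call $v$ a \emph{terminal} if $|J(v)|\ge2$. Let $C_j$ be the
set of non-terminals in $I_j$, and let $Q_j$ be the set of terminals $v$ with $j\in J(v)$. Then
$Q_j\subseteq Z_{p_{j-1}}\cup Z_{p_j}$, so $|Q_j|\le2w$.

An \emph{allocation} is a map $\alpha$ with $\alpha(v)\in J(v)$ for all $v$. Listing the sets
$\alpha^{-1}(1),\dots,\alpha^{-1}(m)$ in turn, each in an optimal order, gives an ordering of
$T$ of cost
\[
\Phi(\alpha)=\sum_j\fas(T[\alpha^{-1}(j)])+|\{uv\in A:\alpha(u)>\alpha(v)\}| .
\]
By Lemma~\ref{lem:local}, an optimal ordering sends every $v$ to a position in some $I_j$ with
$j\in J(v)$. Hence $\fas(T)=\min_\alpha\Phi(\alpha)$.

We now define the table of a light piece $I_j$. For $v\in Q_j$, let $\iota_j(v)$ be the least
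number of backward arcs between $v$ and $C_j$ over all ways of inserting $v$ into the order
induced by $\sigma$ on $C_j$. For $S\subseteq Q_j$, let $\beta(S)$ be the number of backward
arcs of $\sigma$ inside $S$, and put
\[
g_j(S)=\fas(T[C_j\cup S])-\fas(T[C_j])-\beta(S)-\sum_{v\in S}\iota_j(v).
\]
Listing $Q_j$ in increasing order, we view $g_j$ as a function on $\{0,1\}^{|Q_j|}$. Note that
$g_j(\emptyset)=0$.

\begin{lemma}\label{lem:table}
The table $g_j$ of a light piece can be computed in time $2^{O(M)}$, and changing one
coordinate changes its value by at most $\Lambda$. The light pieces have at most
$2^{O(M\log M)}$ different tables.
\end{lemma}

\begin{proof}
The table is determined by the ordered tournament $T[C_j\cup Q_j]$, with the vertices of $Q_j$
marked. This tournament has at most $M+2w\le3M$ vertices and at most
$M+\binom{2w}{2}\le3M$ backward arcs. This gives the running time, and listing the marks and
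the backward arcs takes $O(M\log M)$ bits.

For any $S'\subseteq Q_j$, an optimal ordering of $T[C_j\cup S']$ induces on $C_j$ an ordering
$\tau$ of cost at most $3M$, while $\sigma$ has cost at most $M$ on $C_j$. By \eqref{eq:basic},
prefixes of the same length in these two orderings of $C_j$ have a symmetric difference of
size at most $2\sqrt{4M}=4w^2$. So, as in~\cite{KS}, the least cost of inserting a vertex
$v\in Q_j$ into $\tau$ is within $4w^2$ of $\iota_j(v)$.

Let $S\subseteq Q_j$ and $v\in Q_j\setminus S$. Deleting $v$ from an optimal ordering of
$T[C_j\cup S\cup\{v\}]$, and inserting $v$ into an optimal ordering of $T[C_j\cup S]$, we find
\[
-4w^2\le\fas(T[C_j\cup S\cup\{v\}])-\fas(T[C_j\cup S])-\iota_j(v)\le4w^2+2w .
\]
Since $0\le\beta(S\cup\{v\})-\beta(S)\le2w$, we get
$|g_j(S\cup\{v\})-g_j(S)|\le4w^2+2w\le\Lambda$.
\end{proof}

All the ingredients of the kernel are now in place.

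\begin{theorem}\label{thm:kernel}
\FAST has a kernel with $O\big(k(\log\log k/\log k)^{1/4}\big)$ vertices. It runs in
deterministic polynomial time and lifts solutions.
\end{theorem}

\begin{proof}
We may assume that $k$ is less than the number of arcs of the input. Lemma~\ref{lem:bessy}
gives an equivalent instance $(T,k_1)$ with at most $3k$ vertices and $k_1\le k$. Let
\[
w=\big\lfloor\eta(\log k/\log\log k)^{1/4}\big\rfloor,
\]
where the constant $\eta>0$ is so small that Lemma~\ref{lem:table} gives at most $\sqrt k$
tables, each computable in polynomial time. If $k$ is below a suitable constant we output
$(T,k_1)$, so we may assume that $w\ge2$ and $w^4\le k$. Let $\sigma$ sort the vertices by
in-degree. Its cost is at most $5\fas(T)$~\cite{CFR}, so we answer \textsc{No} if it exceeds
$5k$. Otherwise we cut $T$ into pieces as above.

\emph{Deleting the light pieces.} We define a slotted tournament $\cI_0$ with unit weights.
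Its tournament is obtained from $T$ by deleting $C_j$ for every light piece. A heavy piece
$I_j$ has a single slot, which lies in the lists of all vertices of $C_j\cup Q_j$. A light
piece $I_j$ has a slot $(j,v)$ for each $v\in Q_j$, which lies in the list of $v$ only. Slots
are ordered by $j$ and then by $v$. The price of $v$ in a slot of $I_j$ is the number of arcs
from $v$ to deleted vertices of earlier pieces, plus the number of arcs to $v$ from deleted
vertices of later pieces, plus $\iota_j(v)$ if $I_j$ is light.

Choices of slots in $\cI_0$ correspond to allocations. For an allocation $\alpha$, let
$c(\alpha)$ be the least cost of a placement with the corresponding slots, and let
$S_j=Q_j\cap\alpha^{-1}(j)$. The vertices in the slots of a light piece appear in the order
$\sigma$, so the arcs between them cost $\beta(S_j)$. By the definition of $g_j$,
\begin{equation}\label{eq:phi}
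\Phi(\alpha)=K_0+c(\alpha)+\sum_{j\text{ light}}g_j(S_j).
\end{equation}
Here $K_0$ is the sum of $\fas(T[C_j])$ over the light pieces, plus the number of backward arcs
of $\sigma$ between deleted vertices of different pieces.

\emph{Paying for the tables.} By Lemma~\ref{lem:table}, $g_j(S)+2w\Lambda$ is an integer
between $0$ and $4w\Lambda$. Let the sequence $\mu_1,\dots,\mu_h$ consist of $4w$ terms equal
to $\Lambda$ and of the powers $1,2,4,\dots$ that do not exceed $\Lambda$. Then $h=O(w)$, and
every integer between $0$ and $4w\Lambda$ is a sum of some of these terms. For each light piece
and each $t\in[h]$ we add a vertex of weight $1$, called a \emph{meter}. Its list consists of
two new slots at the right end, with prices $0$ and $\mu_t$, and it receives an arc from every
vertex present before it. No arc incident with a meter is ever backward. Let $\cI$ be the
resulting slotted tournament.

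The ports of a light piece $I_j$ are its slots $(j,v)$ and the second slots of its meters. As
the sets $J(v)$ are intervals, a slot $(j,v)$ is spanned by vertices of $Q_j$ only. A port of a
meter is spanned by this meter only. So at most $2w\le\Lambda$ vertices span each port. The
occupancies of the ports of $I_j$ form a word $O_j=(S,y)$ of $|Q_j|+h=O(w)$ bits, where $S$
describes the slots $(j,v)$ and $y$ the meters. Define
\[
\theta_j(S,y)=g_j(S)+2w\Lambda-\sum_t\mu_ty_t,\qquad \Gamma_j=\theta_j^{-1}(0).
\]
Every $S$ extends to a word of $\Gamma_j$. Changing one bit changes $\theta_j$ by at most
$\Lambda$, so $\theta_j(O_j)\le\Lambda\dist(O_j,\Gamma_j)$.

\emph{Sharing the tables.} Let $Y_j$ be the tuple of port variables of the light piece $I_j$.
The relation $\Gamma_j$ depends only on the table $g_j$. For each relation $\Gamma$ that occurs,
apply Lemma~\ref{lem:share} with $\lambda=\Lambda$ to the tuples $Y_j$ with $\Gamma_j=\Gamma$.
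Apply Lemma~\ref{lem:bool} to $\cI$ and the union of these systems to get $\cI'$, and apply
Lemma~\ref{lem:slots} to $\cI'$ to get a tournament $T'$.

Let $P$ be a placement of $\cI$, with allocation $\alpha$, and let $X$ be an assignment. Write
$m'$ for the number of light pieces, and let $j$ run over them. By Lemma~\ref{lem:share}(i),
the triangle inequality and \eqref{eq:phi},
\begin{align*}
\cost(P)+\Lambda\sum_j\dist(O_j,Y_j)+\pen(X)
&\ge\cost(P)+\Lambda\sum_j\dist(O_j,\Gamma_j)\\
&\ge\cost(P)+\sum_j\theta_j(O_j)\\
&\ge\Phi(\alpha)-K_0+2w\Lambda m'.
\end{align*}
Equality can be reached for every $\alpha$: order the vertices of each heavy slot optimally,
set the meters so that $O_j\in\Gamma_j$, put $Y_j=O_j$, and use Lemma~\ref{lem:share}(ii).
Therefore
\[
\fas(T')=16\fas(T)+K^*
\]
for an integer $K^*$ that we can compute. We output $(T',k')$ with $k'=16k_1+K^*$. If this
number is negative we answer \textsc{No}, and if it exceeds the number of arcs of $T'$ we lower
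it to that number.

An optimal ordering of $T'$ yields a pair $(P,X)$ that minimizes the left-hand side above. Then
$\alpha$ minimizes $\Phi$, and $P$ orders every heavy slot optimally. Solving the tournaments
$T[C_j\cup S_j]$ of the light pieces exactly, we obtain an optimal ordering of $T$. So the
kernel lifts solutions.

\emph{Counting the vertices.} By \eqref{eq:pieces} we have $|\cI|=O(k/w+wm)$. There are $O(wm)$
ports, and they add $O(\Lambda wm)=O(w^3m)$ to the size of $\cI'$. The words have $O(w)$ bits,
$\sqrt\Lambda=3w$, and at most $\sqrt k$ relations occur. Hence the systems have total size
$O(w^3m)+2^{O(w)}\sqrt k$. Since $m=O(k/w^4)$ and $2^{O(w)}=k^{o(1)}$, the tournament $T'$ has
$O(k/w)$ vertices. All weights and prices are polynomial in $k$, and every step takes
polynomial time.
\end{proof}

\section{Lower bounds for \FAST}
\label{sec:lower}

The gadgets of the previous section also give an economical hardness reduction.

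\begin{theorem}\label{thm:sat}
Given a 3-CNF formula $F$ with $s$ clauses, one can compute in polynomial time a tournament
$T_F$ with $O(s)$ vertices and an integer $k_F$ such that $F$ is satisfiable if and only if
$\fas(T_F)\le k_F$.
\end{theorem}

\begin{proof}
View each clause as a constraint of strength $1$, and so of constant size. Apply
Lemma~\ref{lem:bool} to this system and the empty slotted tournament, and then apply
Lemma~\ref{lem:slots}. We obtain $T_F$ and $k_F$ with $\fas(T_F)=k_F+16\min_X\pen(X)$.
\end{proof}

As $T_F$ has $O(s^2)$ arcs, an algorithm for \FAST running in time $2^{o(\sqrt k)}n^{O(1)}$
would solve {\sc 3-Sat} in time $2^{o(s)}$. This implication was known for a weighted version
of the problem~\cite{KS}, and the unweighted case was left open in~\cite{Bliznets,KS}.
Refutations of the Exponential Time Hypothesis have recently been announced (see the discussion
in~\cite{Kundu}), and we do not assume this hypothesis anywhere.

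The idea behind our bounds for kernels is that an ordering of a small kernel can be guessed with
few bits. A kernel that lifts solutions would turn such a guess into the answers to many
independent instances. The next lemma, a form of Drucker's direct product
theorem~\cite{Drucker}, says that this is only possible for problems with short proofs of
non-membership. We include a proof of the version that we use.

\begin{lemma}[\cite{Drucker}]\label{lem:drucker}
Let $f:\{0,1\}^N\to\{0,1\}$. Let $D$ be a circuit with inputs $x_1,\dots,x_t\in\{0,1\}^N$ and a
string $\rho$ of at most $t/11$ bits. Suppose that for all $x_1,\dots,x_t$ some $\rho$ makes $D$
output $(f(x_1),\dots,f(x_t))$. Then $f^{-1}(0)$ is accepted by a nondeterministic circuit of
size $(|D|+tN)^{O(1)}$.
\end{lemma}

\begin{proof}
Let $R\subseteq f^{-1}(1)$ be nonempty. We build a nondeterministic circuit of the required size
that accepts all of $f^{-1}(0)$ and at most half of $R$. Starting from $R=f^{-1}(1)$ and
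repeating on the part of $R$ that is still accepted, we obtain at most $N+1$ circuits whose
conjunction proves the lemma.

Let $R_1,\dots,R_t$ be multisets of $\ell$ elements of $R$, to be chosen below. For a sequence
$y=(x_1,\dots,x_j)$ of arbitrary $N$-bit strings, run $D$ with $x_i$ uniform in $R_i$ for all
$i>j$ and with $\rho$ uniform. Let $V(y)$ be the probability that the first $j$ outputs are
correct. For $y$ of length $j-1$ and a string $x$, let $W_y(x)$ be the probability, in the
experiment for $(y,x)$, that the first $j-1$ outputs are correct and the $j$-th output is $0$.

Fix $j$. The sets $\{x:W_y(x)>\vartheta\}$, for $y$ of length $j-1$ and $\vartheta$ real,
depend only on $R_{j+1},\dots,R_t$, and there are at most $2^{tN+1}$ of them. Draw all elements
of the multisets independently and uniformly from $R$. By Hoeffding's inequality and a union
bound, for a suitable $\ell=O(tN)$ there is an outcome in which, for every $j$, the density of
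each of these sets in $R_j$ is within $1/4$ of its density in $R$. We fix such an outcome.

We have $V=1$ for the empty sequence, and $V\ge2^{-t/11}>(15/16)^t$ for every sequence. So
there is a sequence $y$, of some length $j-1<t$, with $V(y,x)\ge\frac{15}{16}V(y)$ for all
$x$. If $f(x)=0$, then $W_y(x)=V(y,x)\ge\frac{15}{16}V(y)$. The average of $W_y(x)+V(y,x)$ over
$x\in R_j$ is $V(y)$, so the average of $W_y(x)$ over $R_j$ is at most $V(y)/16$. Hence
$W_y(x)>V(y)/4$ holds for at most a quarter of $R_j$, and thus for at most half of $R$.

Up to a fixed factor, $W_y(x)$ is the cardinality of a set that a circuit of polynomial size
recognizes when given $x$. The set lower bound protocol of Goldwasser and Sipser~\cite{GS}
distinguishes $W_y(x)\ge\frac{15}{16}V(y)$ from $W_y(x)\le V(y)/4$. Reducing its error below
$2^{-N}$ and fixing its coins gives the circuit we need.
\end{proof}

\begin{theorem}\label{thm:lower}
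Suppose that \FAST has a kernel with $h(k)$ vertices that lifts solutions.
\begin{enumerate}[(i)]
\item If $h(k)=O(k^{1-\epsilon})$ for some $0<\epsilon<1$, then
$\mathrm{coNP}\subseteq\mathrm{NP/poly}$.
\item If $h(k)=O(k/\log^ck)$ for some $c>1$, then the unsatisfiable 3-CNF formulas with $s$
clauses are accepted by nondeterministic circuits of size $2^{O(s^{2/(c-1)})}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Encode the formulas with $s$ clauses by strings of $N=O(s\log s)$ bits, so that every string
encodes a formula, and let $f$ indicate satisfiability. Given $F_1,\dots,F_t$, let $T$ be the
disjoint union of the tournaments $T_{F_i}$ of Theorem~\ref{thm:sat}, with all arcs directed
from $T_{F_i}$ to $T_{F_j}$ for $i<j$. Then $\fas(T)=\sum_i\fas(T_{F_i})\le\kappa$ for some
$\kappa=\Theta(ts^2)$, and an optimal ordering of $T$ is optimal on each $T_{F_i}$.

The circuit $D$ reads an integer $k\le\kappa$ from $\rho$ and runs the kernel on $(T,k)$. It
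reads an ordering of the output from $\rho$ and lifts it to an ordering of $T$. Its $i$-th
output says whether this ordering has at most $k_{F_i}$ backward arcs in $T_{F_i}$. If $\rho$
encodes $k=\fas(T)$ and an optimal ordering of the kernel, then all $t$ outputs are correct.
The circuit has size $(ts)^{O(1)}$.

In case (i) the string $\rho$ needs $O(\kappa^{1-\epsilon}\log\kappa)$ bits. This is at most
$t/11$ for $t=s^{\lceil3/\epsilon\rceil}$ and large $s$. In case (ii) it needs
$O(\kappa/\log^{c-1}\kappa)=O(ts^2/\log^{c-1}t)$ bits. This is at most $t/11$ for
$\log t=\lceil As^{2/(c-1)}\rceil$ and a large constant $A$. In both cases the statement
follows from Lemma~\ref{lem:drucker}.
\end{proof}

\section{Conclusion}
\label{sec:concl}

We have lowered the number of vertices in a kernel for \FAST from $(2+\epsilon)k$~\cite{Bessy}
to $k/(\log k)^{1/4-o(1)}$. Among kernels that lift solutions, the exponent of $k$ is optimal
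unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$. If unsatisfiability has no nondeterministic
circuits of size $2^{O(s^\delta)}$, then the best exponent of $\log k$ lies between $1/4$ and
$1+2/\delta$. We do not know its value, and in particular whether $O(k/\log k)$ vertices can
be reached.

Two further questions remain. First, we could not remove the lifting assumption from
Theorem~\ref{thm:lower}. For arbitrary kernels we can only exclude $O(k^{1/2-\epsilon})$
vertices, since iterating such a kernel would give $\mathrm{P}=\mathrm{NP}$. Second, our
gadgets create many backward arcs. It would be interesting to know how few vertices are
possible for a kernel that does not increase the parameter.

\end{document}
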